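\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Lg{LG(2,4)}
\newcommand\CSp{CSp(4,\R)}
\newcommand\va{\mathbf{a}}
\newcommand\vb{\mathbf{b}}
\newcommand\vx{\mathbf{x}}
\newcommand\vy{\mathbf{y}}
\newcommand\Sph{\mathcal{S}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\spn[1]{\langle #1\rangle}
\newcommand\tp{^{\mathsf T}}

\title{Hyperbolic surfaces in the Lagrangian--Grassmannian:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D.~The classified hyperbolic surfaces in $\Lg$ under $\CSp$, and with them the fibres of hyperbolic second order PDE in the plane, by reducing conformal frame bundles in $\R^{2,3}$. We prove the classification directly in $\R^4$. Null coordinates single out two vectors which, with one derivative of each, form a symplectic frame obeying a classical linear system. One substitution in this system gives the conjugate manifold, the equivalence theorem and the Bonnet theorem, for singly-ruled and generic surfaces at once. We also correct three points in the original statements and show that every branch of the classification occurs.
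\end{abstract}

\tableofcontents

\section{Introduction}

The goal of this article is a short proof of The's classification \cite{The} of hyperbolic surfaces in $\Lg$, the manifold of Lagrangian planes in symplectic $\R^4$. The conformal symplectic group $\CSp$ preserves a Lorentzian conformal structure on $\Lg$, and ``hyperbolic'' means timelike. There are two questions: \emph{when do two hyperbolic surfaces differ by an element of $\CSp$, and which invariants can be prescribed?} A scalar second order PDE in the plane is a family of surfaces in $\Lg$, so the answers supply contact invariants of PDE.

The main result of \cite{The} is displayed in Figure 1 there and has four parts. (Numbers refer to the arXiv version.)
\begin{enumerate}
\item Surfaces of constant type are pieces of indefinite spheres, singly-ruled by null geodesics, or 2-generic. These types correspond to Monge--Amp\`ere, Goursat and generic PDE (Proposition 4.4, Theorem 4.9).
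\item Each of the last two types has an equivalence theorem and a Bonnet theorem (Theorems 5.2, 5.3, 6.4, 6.5).
\item Surfaces $M$ of these two types are further classified by a conjugate manifold $M'$ (Sections 5.2, 6.2).
\item Applied fibrewise to a PDE, all of this is contact-invariant (Theorem 2.7).
\end{enumerate}

The original proof uses the Pl\"ucker embedding and the isomorphism $Sp(4,\R)\cong Spin(2,3)$ to pass to $O^+(2,3)$. It reduces the frame bundle three times, prolongs and normalizes the two non-spherical cases separately, and recomputes the frames in coordinates to control reparametrizations. The singly-ruled surfaces were also studied by Clelland \cite{Cl} in Minkowski space, and by Musso, Nicolodi \& Pember \cite{MNP} in the conformal setting, again by moving frames. A quicker conformal method is that of Burstall, Pedit \& Pinkall \cite{BPP}, who normalize a lift to the light cone against a coordinate. Wang \cite{Wang} adapted it to timelike surfaces; see also \cite{SW}. It gives a fundamental theorem in null coordinates. To reach parts 1--4 from there one would still need the passage between $\CSp$ and $O(2,3)$, and the analysis of the two cases.

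We take from \cite{BPP} the idea of normalizing against coordinates, but apply it in $\R^4$. A surface in $\Lg$ is a congruence of lines in $\R\mathbb P^3$ lying in a linear complex. Describing a congruence by a linear system for its two focal points goes back to Wilczynski \cite{Wil}. The closest work to ours is that of Bogdanov \& Ferapontov \cite[Section 2]{BF}, who treat congruences in a linear complex as a reduction of the two-dimensional Dirac equation. We therefore claim no novelty for the system \eqref{lin} or for its compatibility conditions \eqref{GC}, which are also the conformal Gauss--Codazzi equations of \cite{BPP,Wang}. We derive both from scratch.

Our contribution is to deduce the whole classification from \eqref{lin} by the single substitution \eqref{conj}. The argument needs no Pl\"ucker embedding, spin isomorphism, frame bundle or Cartan lemma, and it covers both non-spherical cases in one computation. The only theorems imported are that of Frobenius and, for part 4, that of B\"acklund.

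Three assertions in the arXiv version of \cite{The} fail as literally stated. We prove them in the following corrected form.
\begin{itemize}
\item In the equivalence theorems the invariant coframes must agree, as the moving frames argument of \cite{The} itself requires. The listed scalars do not suffice, even for unparametrized surfaces (Examples \ref{ex:ruled} and \ref{ex:scalars}).
\item The singly-ruled Bonnet theorem needs one more condition, on $\zeta_1$ (Remark \ref{rem:missing}).
\item When the conjugate of a 2-generic surface is a curve, it is null only where $\tau=0$ (Theorem \ref{thm:genconj}, Example \ref{ex:dupin}).
\end{itemize}

Section \ref{sec:pde} proves part 4, and Section \ref{sec:lg} contains the linear algebra we need. Section \ref{sec:frame} constructs the frame, proves part 1, and carries out the common computation. Sections \ref{sec:ruled} and \ref{sec:generic} read off parts 2 and 3. Appendix \ref{app}, on which no proof depends, identifies our invariants with those of \cite{The}. Table \ref{tab} previews the result. Everything is smooth, and $\spn{\cdots}$ denotes linear span.

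\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
In \eqref{lin} & Surface & PDE & Determined by & Conjugate manifold\\ \hline\hline
$p=q=0$ & indefinite sphere & Monge--Amp\`ere & -- & --\\ \hline
$p\neq0,\ q=0$ & singly-ruled & Goursat & $\theta_1,\theta_2,\zeta_1$ &
\begin{tabular}{c}point, null geodesic,\\ or singly-ruled surface\end{tabular}\\ \hline
$pq\ne0$ & 2-generic & generic & $\epsilon,\theta_1,\theta_2,\tau$ &
\begin{tabular}{c}point, curve, or hyperbolic\\ surface of any type\end{tabular}\\ \hline
\end{tabular}
\caption{The classification}\label{tab}
\end{table}

\section{Second order PDE as families of surfaces}\label{sec:pde}

On $J^1=J^1(\R^2,\R)$ let $\sigma=dz-z_x\,dx-z_y\,dy$ and $C=\ker\sigma$. The form $d\sigma|_C$ is symplectic, and $J^2\to J^1$ is the bundle of its Lagrangian planes. On each fibre, $(z_{xx},z_{xy},z_{yy})$ is the chart $(r,s,t)$ of Section \ref{sec:lg}. A PDE is a hypersurface $\Sigma\subset J^2$ transverse to the fibres. It is hyperbolic if all its fibres $\Sigma_\xi$, $\xi\in J^1$, are hyperbolic surfaces.

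\begin{prop}\label{prop:contact}
Contact transformations act between fibres of $J^2$ by conformal symplectic linear maps. Hence any $\CSp$-invariant property, function or construction for surfaces, applied to each $\Sigma_\xi$, is contact-invariant.
\end{prop}

\begin{proof}
By B\"acklund's theorem \cite[Chapter 4]{Olver}, a local contact transformation of $J^2$ has the form $L\mapsto\chi_*L$, where $\chi$ is a local diffeomorphism of $J^1$ with $\chi^*\sigma=\lambda\sigma$, $\lambda\ne0$. Then $\chi^*d\sigma=\lambda\,d\sigma$ on $C$.
\end{proof}

\section{Linear geometry of $\Lg$}\label{sec:lg}

\subsection{Tangent vectors and null geodesics}

Let $\eta$ be the standard symplectic form on $\R^4$. A basis $(e_1,\dots,e_4)$ is \emph{symplectic} if $\eta(e_1,e_3)=\eta(e_2,e_4)=1$ and $\eta(e_i,e_j)=0$ for all other $i<j$. Scalars act trivially on $\Lg$, so we always scale $\gamma\in\CSp$ to satisfy $\gamma^*\eta=\pm\eta$. Each symplectic basis gives a chart
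\[
L=\{\vx=(\bar\vx,X\bar\vx):\bar\vx\in\R^2\},\qquad
X=\begin{pmatrix}r&s\\s&t\end{pmatrix}.
\]
If $L$ moves along a curve and $\vx,\vy\in L$ move with it, then
\begin{equation}\label{tangent}
\dot L(\vx,\vy):=\eta(\vx,\dot\vy)=\bar\vx\tp\dot X\bar\vy .
\end{equation}
So tangent vectors at $L$ are symmetric bilinear forms on $L$. Their determinant defines the invariant conformal structure $[dr\,dt-ds^2]$, and the nonzero null vectors are the forms of rank one.

The metric $dr\,dt-ds^2$ is flat, so the null geodesics in a chart are the lines $X_0+\R\,\nu\nu\tp$. Such a line is the set of symmetric $X$ with $X\bar\vx=X_0\bar\vx$, where $\bar\vx\neq0$ and $\nu\tp\bar\vx=0$. Thus \emph{the null geodesics are the pencils $\{L: L\supset\ell\}$, for $\ell$ a line in $\R^4$}. The nonzero tangent vectors of this pencil have kernel $\ell$.

\subsection{Indefinite spheres}

A \emph{sphere} is a set $\{L:\omega|_L=0\}$, where $\omega\notin\R\eta$ is a 2-form on $\R^4$. In a chart, spheres are given by the equations of Monge--Amp\`ere form
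\begin{equation}\label{MA}
c_0(rt-s^2)+c_1r+c_2s+c_3t+c_4=0.
\end{equation}
The sphere is \emph{indefinite} if $\omega+\lambda\eta$ is degenerate for two distinct real $\lambda$. After a shift of $\lambda$, the Pfaffian of $\omega+\lambda\eta$ is $\Delta-\lambda^2$ with $\Delta=\frac14c_2^2-c_1c_3+c_0c_4$. So this is the usual hyperbolicity condition $\Delta>0$ for \eqref{MA}.

\begin{lem}\label{lem:sphere}
The indefinite spheres are the sets
\[
\Sph(A,B)=\{\ell_1\oplus\ell_2:\ \ell_1\subset A,\ \ell_2\subset B\text{ lines}\},
\]
where $\R^4=A\oplus B$ is a splitting into $\eta$-orthogonal planes. They are all equivalent under $Sp(4,\R)$.
\end{lem}

\begin{proof}
The two degenerate forms $\omega_j=\omega+\lambda_j\eta$ have rank two. Call their kernels $A$ and $B$. Since $\eta$ is a multiple of $\omega_1-\omega_2$, we have $A\cap B=0$ and $\eta(A,B)=0$. A form of rank two vanishes on a plane iff the plane meets its kernel, and $\omega,\omega_1,\omega_2$ agree on Lagrangian planes. So the sphere is $\Sph(A,B)$. Conversely, any such splitting arises from $\omega=\eta|_A\oplus0$, and equals $\spn{e_1,e_3}\oplus\spn{e_2,e_4}$ in some symplectic basis.
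\end{proof}

\section{A symplectic frame for hyperbolic surfaces}\label{sec:frame}

From now on $U$ is a connected surface and $L:U\to\Lg$ is a hyperbolic immersion with image $M$. We call $L$ and $\tilde L$ \emph{equivalent} if $\tilde L=\gamma L$ for some $\gamma\in\CSp$.

\subsection{The canonical pair}

First integrals of the two null line fields give local null coordinates $(u,v)$, which we take to range over a rectangle. The forms $L_u,L_v$ have rank one and are not proportional. Hence $L_u=\pm\nu_1^2$ and $L_v=\pm\nu_2^2$ for a basis $\nu_1,\nu_2$ of $L^*$. Call $(u,v)$ \emph{admissible} if the two signs agree; reversing $v$ if necessary achieves this. While working in an admissible chart, we replace $\eta$ by $-\eta$ if needed to make both signs positive.

The basis $(\va,\vb)$ of $L$ dual to $(\nu_1,\nu_2)$ is the \emph{canonical pair}. By \eqref{tangent} it is characterized, up to the sign of each vector, by
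\begin{equation}\label{pair}
\eta(\va,d\va)=du,\qquad \eta(\vb,d\vb)=dv,\qquad \eta(\va,d\vb)=\eta(\vb,d\va)=0.
\end{equation}
For $\gamma\in\CSp$, the pair $(\gamma\va,\gamma\vb)$ is canonical for $\gamma L$.

\begin{lem}
The basis $\Phi=(\va,\vb,\va_u,\vb_v)$ is symplectic, and there are functions $p,q,P,Q$ with
\begin{equation}\label{lin}
\begin{aligned}
\vb_u&=p\,\va, &\qquad \va_{uu}&=P\va+p_v\vb-p\,\vb_v,\\
\va_v&=q\,\vb, & \vb_{vv}&=Q\vb+q_u\va-q\,\va_u.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
The 1-forms in \eqref{pair} are closed, so
\[
\eta(\va_u,\va_v)=\eta(\vb_u,\vb_v)=0,\qquad \eta(\va_u,\vb_v)=\eta(\va_v,\vb_u).
\]
By \eqref{pair}, $\va_v$ and $\vb_u$ lie in $L^\perp=L$. Hence $\eta(\va_u,\vb_v)=0$, and $\Phi$ is symplectic. Every vector now expands as
\[
\vx=\eta(\vx,\va_u)\,\va+\eta(\vx,\vb_v)\,\vb+\eta(\va,\vx)\,\va_u+\eta(\vb,\vx)\,\vb_v .
\]
For $\vx=\vb_u$ only the first term survives, and for $\vx=\va_v$ only the second. Differentiating $\eta(\va,\va_u)=1$ and $\eta(\vb,\va_u)=\eta(\va_u,\vb_v)=0$ in $u$ gives
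\[
\eta(\va,\va_{uu})=0,\qquad \eta(\vb,\va_{uu})=-p,\qquad
\eta(\va_{uu},\vb_v)=-\eta(\va_u,(p\va)_v)=p_v.
\]
This is the formula for $\va_{uu}$. The formula for $\vb_{vv}$ follows by symmetry.
\end{proof}

Changing the sign of $\va$ or of $\vb$ replaces $(p,q,P,Q)$ by $(-p,-q,P,Q)$.

\begin{prop}\label{prop:fund}
Functions $p,q,P,Q$ on a rectangle arise in this way from a hyperbolic immersion iff
\begin{equation}\label{GC}
P_v=(pq)_u+2pq_u,\qquad Q_u=(pq)_v+2qp_v,\qquad qP-q_{uu}=pQ-p_{vv}.
\end{equation}
The immersion is unique up to equivalence.
\end{prop}

\begin{proof}
Equations \eqref{lin} say that $\Phi_u=\Phi\Omega_1$ and $\Phi_v=\Phi\Omega_2$, where
\[
\Omega_1=\begin{pmatrix}0&p&P&p_v\\0&0&p_v&pq\\1&0&0&0\\0&0&-p&0\end{pmatrix},\qquad
\Omega_2=\begin{pmatrix}0&0&pq&q_u\\q&0&q_u&Q\\0&0&0&-q\\0&1&0&0\end{pmatrix}
\]
lie in $\mathfrak{sp}(4,\R)$. Since
\[
[\Omega_1,\Omega_2]=\begin{pmatrix}0&p_v&2pq_u&pQ-qP\\-q_u&0&pQ-qP&-2qp_v\\0&0&0&q_u\\0&0&-p_v&0\end{pmatrix},
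\]
the compatibility condition $\partial_v\Omega_1-\partial_u\Omega_2=[\Omega_1,\Omega_2]$ is exactly \eqref{GC}. When it holds, the Frobenius theorem gives a solution $\Phi$ with values in $Sp(4,\R)$. Its first two columns satisfy \eqref{pair}, so they are the canonical pair of a hyperbolic immersion. If two immersions have the same $p,q,P,Q$, then $\tilde\Phi\Phi^{-1}$ is constant and lies in $\CSp$.
\end{proof}

Apart from the exchange of $u$ and $v$, two admissible charts are related by $d\tilde u=\lambda(u)\,du$ and $d\tilde v=\mu(v)\,dv$ with $\lambda\mu>0$. By \eqref{pair} and \eqref{lin}, we may then take
\begin{equation}\label{change}
\tilde\va=|\lambda|^{1/2}\va,\quad \tilde\vb=\sgn(\lambda)|\mu|^{1/2}\vb,\quad
\tilde p=|\lambda|^{-3/2}|\mu|^{1/2}p,\quad \tilde q=|\lambda|^{1/2}|\mu|^{-3/2}q.
\end{equation}
So $\epsilon=\sgn(pq)\in\{0,\pm1\}$ is independent of all choices. So is the unordered pair of planes $A=\spn{\va,\va_u}$, $B=\spn{\vb,\vb_v}$, which defines the \emph{central sphere} $\Sph(A,B)$.

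\subsection{Monge--Amp\`ere invariants and the three types}

Regarding $X$ as the vector $(r,s,t)$, the \emph{Monge--Amp\`ere invariants} are
\[
I_1=\det(X_{uu},X_u,X_v),\qquad I_2=\det(X_{vv},X_u,X_v).
\]

\begin{thm}[Second order classification]\label{thm:types}\mbox{}
\begin{enumerate}
\item $(I_1,I_2)$ is a nowhere zero multiple of $(p,q)$.
\item The $u$-curves are null geodesics iff $p\equiv0$, and the $v$-curves are null geodesics iff $q\equiv0$.
\item $M$ is an open subset of an indefinite sphere iff $p\equiv q\equiv0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $X_u\bar\vb=X_v\bar\va=0$. So the nonzero functional $N(Y)=\bar\va\tp Y\bar\vb$ on symmetric matrices kills $X_u$ and $X_v$, and is proportional to $\det(Y,X_u,X_v)$. Differentiating $X_u\bar\vb=0$ gives $N(X_{uu})=-\bar\va\tp X_u\bar\vb_u=-p$. Likewise $N(X_{vv})=-q$.

(2) The kernel of $L_u$ is $\spn{\vb}$. Thus a $u$-curve lies in a pencil iff $\spn{\vb}$ is constant along it, that is, iff $p=0$ along it.

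(3) If $p\equiv q\equiv0$, then $A$ and $B$ are locally constant by \eqref{lin}. Since $U$ is connected, $M$ lies in a fixed $\Sph(A,B)$. Conversely, fixing $\ell_1$ or $\ell_2$ gives two rulings of $\Sph(A,B)$ by null geodesics, and (2) applies.
\end{proof}

We call $M$ \emph{singly-ruled} if exactly one of $p,q$ vanishes at each point, and \emph{2-generic} if $pq$ vanishes nowhere. The proof of (1) shows that the trace-free second fundamental form is proportional to $p\,du^2+q\,dv^2$. So a 2-generic surface carries a net of curvature lines if $\epsilon=1$ (\emph{2-elliptic}) and an asymptotic net if $\epsilon=-1$ (\emph{2-hyperbolic}).

Let $I$ be the contact system restricted to a hyperbolic PDE $\Sigma$. The \emph{Monge systems} are the two rank two subsystems of $I$ whose members satisfy $d\omega\wedge d\omega\equiv0\bmod I$. The \emph{class} of such a system is the codimension of its space of Cauchy characteristic vectors. Equations of class 6-7 are called Goursat, and those of class 7-7 generic \cite{GK,The08}.

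\begin{prop}\label{prop:class}
A hyperbolic PDE has class 6-6, 6-7 or 7-7 iff its fibres are respectively spherical, singly-ruled or 2-generic. In particular, it has class 6-6 iff it is locally a Monge--Amp\`ere equation.
\end{prop}

\begin{proof}
Complete coordinates on $J^1$ by functions $u,v$ on $\Sigma$ that are admissible on each fibre, and choose the sign of $\sigma$ so that $\eta=d\sigma|_C$. Let $\pi:\Sigma\to J^1$ be the projection and put $\omega_\vx=d\sigma(\vx,\pi_*\,\cdot\,)$. Then $I=\{\sigma,\omega_\va,\omega_\vb\}$, and
\[
d\sigma\equiv\omega_\va\wedge\omega_{\va_u}+\omega_\vb\wedge\omega_{\vb_v}\mod\sigma .
\]
By \eqref{lin}, up to terms containing neither $du$ nor $dv$,
\[
d\omega_\va=du\wedge\omega_{\va_u}+q\,dv\wedge\omega_\vb+\cdots,\qquad
d\omega_\vb=p\,du\wedge\omega_\va+dv\wedge\omega_{\vb_v}+\cdots .
\]
Modulo $I$ these two forms are decomposable and have nonzero product. So the Monge systems are $\{\sigma,\omega_\va\}$ and $\{\sigma,\omega_\vb\}$.

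Let $Z$ be a Cauchy characteristic vector of the second. The formula for $d\sigma$ gives $\omega_\va(Z)=\omega_{\va_u}(Z)=0$, and the $dv$-component of $\iota_Zd\omega_\vb$ gives $\omega_{\vb_v}(Z)=0$. So $Z$ is vertical, and the remaining conditions are $dv(Z)=p\,du(Z)=0$. The class is therefore 6 where $p=0$ and 7 elsewhere. The first system is governed by $q$ in the same way. The last assertion follows from Theorem \ref{thm:types} and \eqref{MA}, since $A$ and $B$ vary smoothly with the fibre.
\end{proof}

\subsection{The conjugate manifold}

For the rest of this section $M$ is singly-ruled or 2-generic. Order the coordinates and choose the sign of $\vb$ so that $p>0$. Put
\[
m=\begin{cases}|q|&\text{if }\epsilon=\pm1,\\ p^{-1/3}&\text{if }\epsilon=0,\end{cases}
\qquad \phi=\frac{m_u}{m},\qquad \psi=\frac{p_v}{p}.
\]
In both cases $q=\epsilon m$, and hence $q_u=\phi q$. Under \eqref{change}, $\va/m$ is multiplied by a function of $v$ alone, and $\vb/p$ by a function of $u$ alone. This suggests the substitution
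\begin{equation}\label{conj}
\va'=m\,(\va/m)_u=\va_u-\phi\va,\qquad \vb'=p\,(\vb/p)_v=\vb_v-\psi\vb .
\end{equation}
A change of chart merely multiplies $\va'$ by $\pm|\lambda|^{-1/2}$ and $\vb'$ by $\pm|\mu|^{-1/2}$. In the 2-generic case, exchanging $u$ and $v$ exchanges them up to sign. The basis $(\va,\vb,\va',\vb')$ is again symplectic.

\begin{defn}
The \emph{conjugate} of $L$ is the map $L'=\spn{\va',\vb'}:U\to\Lg$. Its image is the \emph{conjugate manifold} $M'$, and $\dim M'$ denotes the rank of $dL'$.
\end{defn}

Define
\[
R=P-\frac{m_{uu}}m,\qquad S=Q-\frac{p_{vv}}p,\qquad h=pq-(\ln m)_{uv},\qquad k=pq-(\ln p)_{uv}.
\]
Differentiating \eqref{conj} and using \eqref{lin} gives
\begin{equation}\label{dconj}
\begin{aligned}
d\va'&=\beta_1\va-(\phi\va'+p\vb')\,du, &\qquad \beta_1&=R\,du+h\,dv,\\
d\vb'&=\beta_2\vb-(q\va'+\psi\vb')\,dv, & \beta_2&=k\,du+S\,dv.
\end{aligned}
\end{equation}
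Here $\beta_1=\eta(d\va',\va')$ and $\beta_2=\eta(d\vb',\vb')$. A change of chart multiplies $\eta$ by $\sgn\lambda$, so $\tilde\beta_1=\beta_1/\lambda$ and $\tilde\beta_2=\beta_2/\mu$. Therefore
\begin{equation}\label{tensors}
R\,du^2,\quad S\,dv^2,\quad h\,du\,dv,\quad k\,du\,dv\qquad\text{are unchanged under \eqref{change}.}
\end{equation}
Next, note that $(m_{uu}/m)_v=m^{-2}(m^2\phi_v)_u$ and $(pq)_u+2pq_u=m^{-2}(m^2pq)_u$. These identities, their counterparts for $p$, and $q=\epsilon m$ turn \eqref{GC} into
\begin{equation}\label{GC2}
m^2R_v=(m^2h)_u,\qquad p^2S_u=(p^2k)_v,\qquad qR=pS.
\end{equation}

\begin{prop}\label{prop:conj}
In the basis $(\va',\vb')$ we have $dL'=-\operatorname{diag}(\beta_1,\beta_2)$. Hence $\dim M'$ is the rank of $(\beta_1,\beta_2)$. Where $D=RS-hk\neq0$, the map $L'$ is a hyperbolic immersion, and its functions $p',q'$ are positive multiples of $-qk/D$ and $-ph/D$ respectively.
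\end{prop}

\begin{proof}
The formula for $dL'$ follows from \eqref{tangent} and \eqref{dconj}. If $D\ne0$, the induced conformal structure $[\beta_1\beta_2]$ is Lorentzian. Write $\beta_1=-F\,du'$ and $\beta_2=-G\,dv'$ with $F,G>0$. Then $(\va'/\sqrt F,\vb'/\sqrt G)$ satisfies \eqref{pair} in the chart $(u',v')$. By \eqref{dconj}, $p'$ and $q'$ are positive multiples of $-q\,dv(\partial_{u'})$ and $-p\,du(\partial_{v'})$. Now use
\begin{equation}\label{inverse}
D\,du=S\beta_1-h\beta_2,\qquad D\,dv=R\beta_2-k\beta_1,
\end{equation}
which give $dv(\partial_{u'})=kF/D$ and $du(\partial_{v'})=hG/D$.
\end{proof}

Where $D\neq0$, applying $L\mapsto L'$ to every fibre of a PDE locally produces a second hyperbolic PDE, the \emph{conjugate PDE}. The construction is contact-invariant by Proposition \ref{prop:contact}.

\subsection{Normalized coframes}

\begin{defn}
A coframe $\theta_1=f\,du$, $\theta_2=g\,dv$ is \emph{normalized} if $p^2=f^3/g$ and, when $\epsilon\ne0$, also $q^2=g^3/f$. For such a coframe set
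\[
\tau=\frac R{f^2},\qquad b_{12}=\frac h{fg},\qquad b_{21}=\frac k{fg}.
\]
\end{defn}

By \eqref{change} and \eqref{tensors}, these notions do not depend on the chart. Since $fg>0$, we may assume $f,g>0$ after reversing both coordinates. Every chart in which the coframe takes this form with $f,g>0$ is admissible. Put $n=4$ if $\epsilon\neq0$, and $n=\frac43$ if $\epsilon=0$. Using $qR=pS$, we have
\begin{equation}\label{recover}
p=f^{3/2}g^{-1/2},\qquad m^2=g^{n-1}/f,\qquad q=\epsilon m,\qquad R=\tau f^2,\qquad S=\epsilon\tau g^2 .
\end{equation}

For any coframe, write $dF=F_{,1}\theta_1+F_{,2}\theta_2$ and define $\kappa_1,\kappa_2$ by
\begin{equation}\label{kappa}
d\theta_1=-\kappa_1\,\theta_1\wedge\theta_2,\qquad d\theta_2=\kappa_2\,\theta_1\wedge\theta_2 .
\end{equation}
Thus $\kappa_1=f_v/(fg)$ and $\kappa_2=g_u/(fg)$, so that
\[
(\ln f)_{uv}=fg(\kappa_{1,1}+\kappa_1\kappa_2),\qquad (\ln g)_{uv}=fg(\kappa_{2,2}+\kappa_1\kappa_2).
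\]
Since $pq=\epsilon fg$, the definitions of $h$ and $k$ become
\begin{equation}\label{bij}
b_{21}=\epsilon-\kappa_1\kappa_2+\tfrac12\kappa_{2,2}-\tfrac32\kappa_{1,1},\qquad
b_{12}=\begin{cases}\epsilon-\kappa_1\kappa_2+\frac12\kappa_{1,1}-\frac32\kappa_{2,2}&(\epsilon\ne0),\\[2pt]
-\frac13b_{21}&(\epsilon=0).\end{cases}
\end{equation}
Finally, $m^2h=g^nb_{12}$ and $p^2k=f^4b_{21}$. Dividing the first two equations of \eqref{GC2} by $fg^n$ and $f^4g$ respectively, we obtain
\begin{equation}\label{GC3}
\tau_{,2}+2\kappa_1\tau=b_{12,1}+n\kappa_2b_{12},\qquad
\epsilon(\tau_{,1}+2\kappa_2\tau)=b_{21,2}+4\kappa_1b_{21}.
\end{equation}

\begin{thm}[Equivalence and existence for non-spherical surfaces]\label{thm:main}\mbox{}
\begin{enumerate}
\item Two singly-ruled or 2-generic immersions of $U$ are equivalent iff, near each point, they admit normalized coframes with the same data $(\epsilon,\theta_1,\theta_2,\tau)$.
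\item A constant $\epsilon\in\{0,\pm1\}$, a coframe $(\theta_1,\theta_2)$ and a function $\tau$ are locally the data of such an immersion iff \eqref{GC3} holds, with $\kappa_j$ and $b_{ij}$ defined by \eqref{kappa} and \eqref{bij}.
\end{enumerate}
\end{thm}

\begin{proof}
Necessity has been shown in both parts. Given the data, choose coordinates with $\theta_1=f\,du$, $\theta_2=g\,dv$ and $f,g>0$. Then \eqref{recover} determines $p,q,m,R,S$, and hence $P,Q$. The equation $qR=pS$ holds identically, so \eqref{GC} is equivalent to \eqref{GC3}. Proposition \ref{prop:fund} now gives (2) and the local version of (1).

To globalize, suppose that $\gamma L=L$ on some open set. Then $(\gamma\va,\gamma\vb)=(\pm\va,\pm\vb)$ there. The signs agree because $\vb_u=p\va$ with $p\ne0$. Differentiating gives $\gamma\Phi=\pm\Phi$, so $\gamma=\pm1$. The local equivalences are therefore unique up to sign, and they all agree up to sign because $U$ is connected.
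\end{proof}

\begin{rem}\label{rem:unparam}
The data are independent of coordinates, so (1) also solves the unparametrized problem: a diffeomorphism $\rho:U\to\tilde U$ makes $\tilde L\circ\rho$ equivalent to $L$ iff it locally pulls back data of $\tilde L$ to data of $L$. If $\epsilon,\kappa_1,\kappa_2,\tau$ are constant and agree for the two surfaces, such a $\rho$ always exists locally. Indeed, by \eqref{kappa} the forms $\theta_j-\tilde\theta_j$ then generate a Frobenius system on $U\times\tilde U$, and its leaves are locally graphs of such maps.
\end{rem}

\section{Singly-ruled surfaces}\label{sec:ruled}

\subsection{Invariants and integrability}

Let $\epsilon=0$. A normalized coframe may be replaced by $(c\theta_1,c^3\theta_2)$ for any nowhere zero function $c$. This divides $\tau$ by $c^2$ and $b_{21}$ by $c^4$. So $\delta_1=\sgn R$ and $\delta_2=\sgn k$ are invariants. As in \cite{The} we assume that they are constant, although for $\delta_1$ this is needed only when $\delta_2=0$. We choose a \emph{preferred} coframe as follows.
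\begin{itemize}
\item[(a)] If $\delta_2\ne0$, require $b_{21}=\delta_2$. The second equation of \eqref{GC3} gives $\kappa_1=0$.
\item[(b)] If $\delta_2=0$ and $\delta_1\neq0$, require $\tau=\delta_1$. The first equation of \eqref{GC3} gives $\kappa_1=0$.
\item[(c)] If $\delta_1=\delta_2=0$, require $\kappa_1=\kappa_2=0$. This is possible because $(\ln p)_{uv}=0$, so that $p^2=f(u)^3/g(v)$.
\end{itemize}
The remaining freedom is $c=\pm1$ in cases (a) and (b), and a constant $c\neq0$ in case (c). Put $\zeta_1=\tau$ and $\zeta_2=\kappa_2/3$. Then $\zeta_1$ and $\zeta_2^2$ are invariants. In case (b), $\zeta_1=\delta_1$ and $\zeta_2$ is called $\zeta$. In case (c), $\zeta_1=\zeta_2=0$. Theorem \ref{thm:main}(1) and Remark \ref{rem:unparam} now read:

\begin{thm}[Equivalence for singly-ruled surfaces]\label{thm:ruledeq}
Two singly-ruled immersions of $U$ are equivalent iff they have the same $\delta_1,\delta_2,\zeta_1,\zeta_2^2$ and, locally, the same preferred coframes. As unparametrized surfaces, any two in case {\rm(c)} are locally equivalent, and so are any two in case {\rm(b)} with the same $\delta_1$ and the same constant $\zeta^2$.
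\end{thm}

\begin{thm}[Bonnet theorem for singly-ruled surfaces]\label{thm:ruledex}
Data $\delta_2,\theta_1,\theta_2,\zeta_1,\zeta_2$ of the form {\rm(a)}, {\rm(b)} or {\rm(c)} belong locally to a singly-ruled surface iff
\begin{equation}\label{ruledint}
d\theta_1=0,\qquad d\theta_2=3\zeta_2\,\theta_1\wedge\theta_2,\qquad
\zeta_{2,2}=\tfrac23\delta_2,\qquad \zeta_{1,2}=-\tfrac43\delta_2\zeta_2 .
\end{equation}
\end{thm}

\begin{proof}
The first two equations say that $\kappa_1=0$ and $\kappa_2=3\zeta_2$. Given these, the third says that $b_{21}=\delta_2$, by \eqref{bij}. Then $b_{12}=-\delta_2/3$, and \eqref{GC3} reduces to the fourth. Apply Theorem \ref{thm:main}(2).
\end{proof}

\begin{rem}\label{rem:missing}
The fourth equation is missing from \cite[Table 3]{The}. It is automatic in cases (b) and (c), but not in case (a). There, for instance, $\zeta_1\equiv0$ would force $\zeta_2\equiv0$, contrary to the third equation.
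\end{rem}

\subsection{The conjugate manifold and examples}

\begin{thm}\label{thm:ruledconj}
$M'$ is a hyperbolic singly-ruled surface in case {\rm(a)}, an open part of a null geodesic in case {\rm(b)}, and a point in case {\rm(c)}.
\end{thm}

\begin{proof}
Here $q=S=0$ and $h=-k/3$. We apply Proposition \ref{prop:conj}. In case (a), $D=k^2/3\neq0$, $p'=0$ and $q'\neq0$. In case (b), $\beta_1\neq0$ and $\beta_2=0$, so $\dim M'=1$; moreover the line $\spn{\vb'}\subset L'$ is constant by \eqref{dconj}. In case (c), $dL'=0$.
\end{proof}

\begin{example}
All cases occur. In \eqref{GC} take $q=Q=0$, and either $p=u+\delta_2v$, $P=0$ for (a), or $p=1$, $P=\delta_1$ for (b) and (c). The surface $s=\frac12t^2$, parametrized by $(r,s,t)=(\frac13u^3+v,\frac12u^2,u)$, has $\bar\va=(0,1)$ and $\bar\vb=(-1,u)$. So $p=1$ and $q=P=Q=0$, and this surface is the local model for (c).
\end{example}

\begin{example}\label{ex:ruled}
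The coframes cannot be dropped from Theorem \ref{thm:ruledeq}. For $j=1,2$, the data
\[
\delta_2=0,\qquad \delta_1=1,\qquad \theta_1=j\,du,\qquad \theta_2=e^{3ju^2/2}\,dv,\qquad \zeta=u
\]
satisfy \eqref{ruledint}. The two surfaces have the same $\delta_1,\delta_2,\zeta^2$. The invariant $\zeta_{,1}=1/j$ distinguishes them under every reparametrization.
\end{example}

\section{2-generic surfaces}\label{sec:generic}

\subsection{Invariants and integrability}

Let $\epsilon=\pm1$. A coframe is normalized iff $f^4=p^3|q|$, $g^4=p|q|^3$ and $fg>0$. So it is unique up to a common sign and the exchange of $u$ and $v$. These two operations send $(\theta_1,\theta_2,\kappa_1,\kappa_2,\tau)$ to
\begin{equation}\label{finite}
(-\theta_1,-\theta_2,-\kappa_1,-\kappa_2,\tau)\qquad\text{and}\qquad
(\theta_2,\theta_1,\kappa_2,\kappa_1,\epsilon\tau).
\end{equation}
The two parts of Theorem \ref{thm:main} become the following.

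\begin{thm}[Equivalence for 2-generic surfaces]\label{thm:geneq}
Two 2-generic immersions of $U$ are equivalent iff they have the same $\epsilon$, and their $(\theta_1,\theta_2,\tau)$ agree locally up to the group generated by \eqref{finite}. In particular, $\epsilon$, $\kappa_1\kappa_2$, $(\kappa_1+\kappa_2)^2$ and $\tau^2$ are invariants, and so is $\tau$ when $\epsilon=1$.
\end{thm}

\begin{thm}[Bonnet theorem for 2-generic surfaces]\label{thm:genex}
Data $\epsilon=\pm1$, $\theta_1,\theta_2,\kappa_1,\kappa_2,\tau$ belong locally to a 2-generic surface iff \eqref{kappa} holds and, with $b_{12},b_{21}$ given by \eqref{bij},
\[
\tau_{,1}=\epsilon(b_{21,2}+4\kappa_1b_{21})-2\kappa_2\tau,\qquad
\tau_{,2}=b_{12,1}+4\kappa_2b_{12}-2\kappa_1\tau .
\]
\end{thm}

The further condition listed in \cite[Table 4]{The} expresses $d^2\tau=0$ and need not be assumed.

\subsection{The conjugate manifold}

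\begin{thm}\label{thm:genconj}
For a 2-generic surface,
$\dim M'=\operatorname{rank}\begin{pmatrix}\tau&b_{12}\\b_{21}&\epsilon\tau\end{pmatrix}$. Moreover:
\begin{enumerate}
\item $M'$ is a point iff $\tau=0$ and $\kappa_{1,1}=\kappa_{2,2}=\epsilon-\kappa_1\kappa_2$.
\item If $\dim M'=1$, its tangent is null exactly where $\tau=0$.
\item If $\dim M'=2$, then $M'$ is hyperbolic. It is spherical if $b_{12}$ and $b_{21}$ both vanish, singly-ruled if exactly one does, and 2-generic with sign $\epsilon\sgn(b_{12}b_{21})$ if neither does.
\item If $\dim M'=2$, the following are equivalent: $\tau\equiv0$; the central spheres of $L$ and $L'$ agree at each point of $U$; the map $(L')'$ is defined and equals $L$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\beta_1=f(\tau\theta_1+b_{12}\theta_2)$ and $\beta_2=g(b_{21}\theta_1+\epsilon\tau\theta_2)$. So the rank formula, (1) and (3) follow from Proposition \ref{prop:conj} and \eqref{bij}.

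In (2), the tangent is null iff $\beta_1$ or $\beta_2$ vanishes. This forces $\tau=0$. Conversely, if $\tau=0$ then $b_{12}b_{21}=\epsilon\tau^2=0$, so $\beta_1$ or $\beta_2$ vanishes.

For (4), equations \eqref{dconj} and \eqref{inverse} show that the central sphere of $L'$ is $\Sph(A',B')$ with
\[
A'=\spn{\va',\,D\va-pS\vb'},\qquad B'=\spn{\vb',\,D\vb-qR\va'}.
\]
It contains $L$ only where $\tau=0$. Hence each of the last two conditions implies $\tau\equiv0$. Conversely, let $\tau\equiv0$. Then $A'=A$, $B'=B$, and $L'$ is 2-generic. For any hyperbolic surface and arbitrary functions $\hat\phi,\hat\psi$, \eqref{lin} gives
\[
\eta\bigl(d(\va_u-\hat\phi\va),\,\vb_v-\hat\psi\vb\bigr)=(p_v-\hat\psi p)\,du+(q_u-\hat\phi q)\,dv .
\]
So the conjugate of a 2-generic $L$ is the only field of planes $\spn{\vx,\vy}$ transverse to $L$ with $\vx\in A$, $\vy\in B$ and $\eta(d\vx,\vy)=0$. Apply this to $L'$. Since $\va\in A'$, $\vb\in B'$ and $\eta(d\va,\vb)=0$, we get $(L')'=L$.
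\end{proof}

\subsection{Examples}

In these examples $w=u+v$.

\begin{example}\label{ex:dupin}
Let $p=q=1$ and let $P=Q=\tau$ be constant. Then $\kappa_1=\kappa_2=0$ and $b_{12}=b_{21}=1$. These are the Dupin cyclides of \cite[Section 6.3]{The}. For $\tau=\pm1$, $M'$ is a curve that is nowhere null.

The surface $rt=-1$, parametrized by $(r,s,t)=(-e^{-w},u-v,e^w)$, has $\bar\va=\frac12(e^{w/2},e^{-w/2})$ and $\bar\vb=\frac12(e^{w/2},-e^{-w/2})$. So $p=q=P=Q=f=g=\frac12$ and $\tau=2$. It is the envelope of each of the two families of spheres $e^cr-e^{-c}t+2=0$ and $rt-(s-c)^2+1=0$, $c\in\R$.
\end{example}

\begin{example}\label{ex:all}
Fix $\epsilon=\pm1$ and constants $R,c$. Let $p>0$, $m>0$ and $k$ be functions of $w$ which, with $q=\epsilon m$, solve
\[
(\ln m)_{ww}=pq-c/m^2,\qquad (\ln p)_{ww}=pq-k,\qquad (p^2k)_w=Rp^2(q/p)_w .
\]
The initial values are arbitrary. Then \eqref{GC2} holds with $h=c/m^2$ and $S=qR/p$, so we obtain a 2-generic surface.
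\begin{itemize}
\item If $R=0$, then $p^2k$ is constant. $M'$ is a point if $c=k=0$, a null curve if exactly one of $c,k$ is nonzero, and 2-generic with sign $\epsilon\sgn(ck)$ otherwise.
\item If $R=1$, $c=0$ and $k\ne0$, then $M'$ is singly-ruled.
\item If $R=1$, $c=k=0$ and $p=q=1/w$ on $w>0$, then $M'$ is an open part of a sphere.
\end{itemize}
The existence of the last two cases was left open in \cite[Remark 6.10]{The}.
\end{example}

\begin{example}\label{ex:scalars}
The coframes cannot be dropped from Theorem \ref{thm:geneq}. In Example \ref{ex:all} take $R=0$, $q=p$ and $k=c/p^2$, where
\[
(\ln p)_{ww}=p^2-c/p^2,\qquad p(0)=1,\qquad p_w(0)=0.
\]
Then $\epsilon=1$, $\tau=0$ and $\kappa_1=\kappa_2=p_w/p^2$. At $w=0$ this last function vanishes and has derivative $1-c$. Parametrize the surfaces with $c=0$ and $c=\frac12$ by $(\kappa_1,u-v)$ near the origin. They then have identical $\epsilon,\kappa_1,\kappa_2,\tau$, but $\dim M'$ is $0$ for the first and $2$ for the second.
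\end{example}

\section{Conclusions}

The proof rests on two facts. The forms in \eqref{pair} are closed, which produces a symplectic frame without any reduction. The vectors $\va/m$ and $\vb/p$ can be differentiated invariantly in $u$ and $v$ respectively, which produces the conjugate manifold and the remaining invariants. Two questions suggest themselves.
\begin{enumerate}
\item Proposition \ref{prop:fund} does not assume constant type. When does $L'$ extend across the zeros of $p$ and $q$?
\item For elliptic surfaces the null coordinates are complex conjugate. Does the same argument give an equally short fibrewise classification of elliptic PDE?
\end{enumerate}

\appendix
\section{Comparison with the conformal moving frames}\label{app}

Choose an admissible chart in which $\eta$ has its standard sign, and a normalized coframe with $f,g>0$. By \eqref{lin}, \eqref{conj} and \eqref{dconj}, the symplectic frame
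\[
e=(e_1,e_2,e_3,e_4)=\bigl(\sqrt f\,\va,\ \sqrt g\,\vb,\ \va'/\sqrt f,\ \vb'/\sqrt g\bigr)
\]
satisfies
\[
e^{-1}de=\begin{pmatrix}
\alpha_{11}&\theta_1&\tau\theta_1+b_{12}\theta_2&0\\
\epsilon\theta_2&\alpha_{22}&0&b_{21}\theta_1+\epsilon\tau\theta_2\\
\theta_1&0&-\alpha_{11}&-\epsilon\theta_2\\
0&\theta_2&-\theta_1&-\alpha_{22}
\end{pmatrix},\qquad
\begin{aligned}
2\alpha_{11}&=(n-1)\kappa_2\theta_1+\kappa_1\theta_2,\\
2\alpha_{22}&=\kappa_2\theta_1+3\kappa_1\theta_2 .
\end{aligned}
\]
The corresponding frame of \cite{The} is
\[
(\mathsf v_0,\dots,\mathsf v_4)=(e_1\wedge e_2,\ e_3\wedge e_2,\ e_1\wedge e_4,\ e_1\wedge e_3-e_2\wedge e_4,\ e_3\wedge e_4).
\]
For $\epsilon=\pm1$, the Leibniz rule turns the matrix above into the normalized structure equations of \cite[Table 4]{The}. For $\epsilon=0$ and a preferred coframe we have $\alpha_{22}=3\alpha_{11}=\frac32\zeta_2\theta_1$, $\tau=\zeta_1$ and $b_{21}=-3b_{12}=\delta_2$, and we obtain those of \cite[Table 3]{The}. So our invariants are the ones with the same names in those tables. (The closed formula for $\zeta$ in \cite[Section 5.1]{The} is four times the $\zeta$ of the table.) The central sphere and the conjugate point, represented there by $\mathsf v_3$ and $\mathsf v_4$, are our $\Sph(A,B)$ and $L'$.

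\end{document}
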